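\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{claim}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ext}{ext}
\newcommand{\Color}{\textnormal{\textsc{Coloring}}}
\newcommand{\DualColor}{\textnormal{\textsc{Dual Coloring}}}
\newcommand{\SetCover}{\textnormal{\textsc{Set Cover}}}
\newcommand{\B}{\mathcal{B}}

\title{Graph Coloring Below Guarantees via Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell$-\Color{} problem asks whether an $n$-vertex graph has a proper coloring with $\ell$ colors. Akmal and Koana solved it in randomized $O^*(2^p)$ time when given $p$ vertices that meet every independent triple. They deduced randomized algorithms running in $O^*(2^{3k/2})$ time for $(n-k)$-\Color{}, or \DualColor{}, and in $O^*(2^{6k})$ time for $(\omega+\overline{\mu}-k)$-\Color{}. Here $\omega$ is the clique number and $\overline{\mu}$ is the matching number of the complement.

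We give short proofs of all three results from one inclusion--exclusion formula over the integers. For \DualColor{} the proof needs neither algebra nor randomness, so we obtain the $O^*(2^{3k/2})$ bound \emph{deterministically}.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Graph coloring has long been a testing ground for exact and parameterized algorithms. In $\ell$-\Color{}, the input is an $n$-vertex graph $G$ and an integer $\ell$, and the question is whether the vertices of $G$ can be split into at most $\ell$ independent sets. Throughout, $O^*(\cdot)$ hides factors polynomial in $n$.

\paragraph*{Below-Guarantee Parameterization.}
Coloring is \textsf{NP}-hard, but the answer is always yes once $\ell$ reaches a known upper bound on the chromatic number. One can therefore measure an instance by the distance $k$ from $\ell$ up to such a bound. Akmal and Koana~\cite{AK} gave algorithms for two parameterizations of this kind. The purpose of this paper is to prove their algorithmic results more simply.

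\paragraph*{Dual Coloring.}
The upper bound $n$ gives $(n-k)$-\Color{}, also called \DualColor{}, which was studied by Chor, Fellows, and Juedes~\cite{CFJ}. Work of Gutin et al.~\cite{GMOW} yields a randomized $O^*(4^k)$ algorithm, and the main theorem of~\cite{AK} improves this to randomized $O^*(2^{3k/2})$ time. We prove that theorem and remove the randomness.

\begin{restatable}{theorem}{dualthm}
\label{thm:dual}
There is a deterministic $O^*(2^{3k/2})$-time algorithm for \DualColor{}.
\end{restatable}

\paragraph*{A Stronger Structural Guarantee.}
Write $\omega$ for the clique number of $G$, and $\overline{\mu}$ for the matching number of its complement. The chromatic number is at most $\omega+\overline{\mu}$, which is in turn at most $n$. We also reprove the result of~\cite{AK} for this bound. As in that paper, the algorithm is told the number of colors, and does not have to compute $\omega$.

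\begin{restatable}{theorem}{strongthm}
\label{thm:strong}
There is a randomized $O^*(2^{6k})$-time algorithm for $(\omega+\overline{\mu}-k)$-\Color{}.
\end{restatable}

The hardness results of~\cite{AK} are independent of these algorithms, and we do not revisit them.

\subsection{Technical Overview}
\label{sec:overview}

We work in the complement $H$ of $G$, where color classes become cliques. Call a vertex set $S$ a \emph{modulator} if $H-S$ has no triangle. Equivalently, $S$ meets every independent triple of $G$. Both theorems come from the following lemma, whose first part is the key lemma of~\cite{AK}.

\begin{restatable}{lemma}{mainlem}
\label{lem:main}
Given a modulator $S$ of size $p$, we can solve $\ell$-\Color{} for any $\ell$
\begin{enumerate}
\item[(a)] in randomized $O^*(2^p)$ time, and
\item[(b)] in deterministic $O^*(2^{p+m})$ time, where $m$ is the matching number of $H-S$.
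\end{enumerate}
\end{restatable}

The algorithm for \DualColor{} is then as follows.

\begin{description}
\item[Step 1: Build a Cover]\hfill

Take a maximal family of $t$ disjoint triangles in $H$, then a maximum matching with $m$ edges in what remains, and then the leftover vertices. These are $n-2t-m$ cliques.

\item[Step 2: Small Cover $\Rightarrow$ Accept]\hfill

If $2t+m\ge k$, answer yes.

\item[Step 3: Large Cover $\Rightarrow$ Count]\hfill

Otherwise $3t+m<3k/2$. Apply Lemma~\ref{lem:main} to the $3t$ vertices of the triangles.
\end{description}

Either part of the lemma suffices in Step 3. Part (a) gives the theorem as stated in~\cite{AK}, and part (b) gives Theorem~\ref{thm:dual}.

To prove the lemma, note that a clique has at most two vertices outside $S$. Once these small pieces are fixed, inclusion--exclusion counts the ways to extend them so as to cover $S$. It remains to sum over the choices of pieces. In part (a), a Pfaffian does this. In part (b), we list the pieces along the alternating paths and cycles that they form with a fixed maximum matching. Only $O^*(2^m)$ sets can occur as a prefix of such a list, so dynamic programming does the job.

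\paragraph*{Comparison with the Original Proof.}
The proof in~\cite{AK} guesses how many cliques have zero, one, and two vertices outside $S$, and treats the three kinds separately. It keeps the cliques disjoint by working in a quotient of a polynomial ring, and prevents cancellation by using a variable for each pair of an edge and a clique. It then runs a division-free Pfaffian circuit over this ring, with fast subset convolution for each product.

Three choices make these steps unnecessary. We let cliques overlap inside $S$, so there is no disjointness to enforce there. We count over the integers, where the extensions of a fixed choice of pieces all have the same sign and cannot cancel. Finally, we always use exactly $\ell$ pieces, possibly empty, so there are no cases to separate. For Theorem~\ref{thm:dual}, Pfaffians and identity testing disappear as well.

\paragraph*{Comparison with Other Work.}
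Steps 1--3 are not new. Triangle packing is the basis of~\cite{AK}, which also supplies the idea of a Pfaffian with auxiliary vertices used in part (a). Earlier, Alferov, Bliznets, and Brilliantov~\cite{ABB} solved $(n-k)$-\SetCover{} on an explicit family $\mathcal F$ in $O^*(2^{3k/2}|\mathcal F|)$ time. According to the account in~\cite{AK}, on which we rely, they combine a triangle packing with a matching in the remainder and use the Gallai--Edmonds decomposition. Akmal and Koana suggest, without proof, that adding subset convolution could carry this over to coloring. Part (b) carries out a plan of this kind with neither tool.

The count of covers and the recurrence for counting cliques are due to Bj\"orklund, Husfeldt, and Koivisto~\cite{BHK}. Inclusion--exclusion over only part of the ground set appears in~\cite{BH}, and Bj\"orklund~\cite{B10} combined it with determinants. Following alternating cycles through a fixed pairing comes from the $O^*(2^{n/2})$ algorithms for counting perfect matchings~\cite{B12,CP}. Arvind et al.~\cite{ACDK} count maximum matchings in $O^*(2^m)$ time in graphs of matching number $m$, again through the Gallai--Edmonds decomposition.

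\paragraph*{Organization.}
Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:modulator} proves Lemma~\ref{lem:main}, and Section~\ref{sec:guarantees} deduces the two theorems. Section~\ref{sec:conclusion} gives open questions.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{General Notation.}
We assume $1\le\ell\le n$, since all other instances are trivial. Our randomized algorithms never accept a no-instance, and accept a yes-instance with probability at least $2/3$. Repetition makes the error exponentially small.

\paragraph*{From Coloring to Clique Covers.}
Let $H$ be the complement of $G$, let $V$ be its vertex set, and let $N(v)$ be the neighborhood of $v$ in $H$. From now on, cliques, triangles, and matchings are taken in $H$, and the empty set counts as a clique. Thus $G$ is $\ell$-colorable exactly when $V$ is a union of $\ell$ cliques. It makes no difference whether we require these to be disjoint, because subsets of cliques are cliques.

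\paragraph*{Matchings.}
A maximum matching can be found in polynomial time~\cite{Edmonds}. This is the only outside result needed for Theorem~\ref{thm:dual}.

\paragraph*{Algebraic Preliminaries.}
The rest of this section is used only for Lemma~\ref{lem:main}(a). Let $W$ be an ordered set of even size. A \emph{pairing} of $W$ is a partition of $W$ into two-element sets. A skew-symmetric matrix $\mathbf A$ indexed by $W$ has Pfaffian
\[
\Pf\mathbf A=\sum_{P}\sgn(P)\prod_{\{u,v\}\in P,\ u<v}\mathbf A[u,v],
\]
where $P$ ranges over the pairings of $W$, and $\sgn(P)\in\{-1,1\}$ depends only on $P$.

\begin{proposition}[Pfaffian Evaluation~\cite{GM,Rote}]
\label{prop:pf}
The Pfaffian of a skew-symmetric integer matrix can be computed in time polynomial in the bit length of the matrix.
\end{proposition}

\begin{proposition}[{Schwartz--Zippel~\cite[Theorem 7.2]{MR}}]
\label{prop:sz}
If the variables of a nonzero integer polynomial of degree $d$ receive independent uniform values from $\{1,\dots,q\}$, then the result is zero with probability at most $d/q$.
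\end{proposition}

\section{Triangle Modulator}
\label{sec:modulator}

This section is devoted to the main lemma.

\mainlem*

Put $R=V\setminus S$. A \emph{skeleton} is a sequence $\B=(B_1,\dots,B_\ell)$ of disjoint, possibly empty sets of size at most two whose union is $R$. An \emph{extension} of $\B$ is a sequence $(Y_1,\dots,Y_\ell)$ of possibly overlapping sets with union $S$ such that each $B_i\cup Y_i$ is a clique. Let $\ext(\B)$ be the number of extensions. It does not depend on the order of the $B_i$.

An extension gives $\ell$ cliques that cover $V$. Conversely, a partition of $V$ into $\ell$ cliques restricts to a skeleton on $R$, because $H[R]$ has no triangle, and to an extension of that skeleton on $S$. Hence
\begin{equation}
\label{eq:char}
G\text{ is $\ell$-colorable}\quad\Longleftrightarrow\quad \ext(\B)>0\text{ for some skeleton }\B.
\end{equation}

For $B\subseteq R$ with $|B|\le2$ and $X\subseteq S$, let $c_B(X)$ be the number of sets $Y\subseteq X$ for which $B\cup Y$ is a clique.

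\begin{claim}[Counting Extensions]
\label{claim:count}
All the numbers $c_B(X)$ can be computed in $O^*(2^p)$ time, and every skeleton satisfies
\begin{equation}
\label{eq:ie}
\ext(\B)=\sum_{X\subseteq S}(-1)^{|S\setminus X|}\prod_{i=1}^{\ell}c_{B_i}(X).
\end{equation}
\end{claim}

\begin{proof}
The number $c_B(\emptyset)$ is $1$ if $B$ is a clique and $0$ otherwise. For $v\in X$, splitting on whether $v\in Y$ gives
\[
c_B(X)=c_B(X\setminus\{v\})+
\begin{cases}
c_B(X\cap N(v))&\text{if }B\subseteq N(v),\\
0&\text{otherwise.}
\end{cases}
\]
This fills in all $O(n^22^p)$ entries in order of increasing $|X|$.

The product in~\eqref{eq:ie} counts the sequences $(Y_1,\dots,Y_\ell)$ of subsets of $X$ such that each $B_i\cup Y_i$ is a clique. A sequence with union $Y$ therefore contributes $\sum_{Y\subseteq X\subseteq S}(-1)^{|S\setminus X|}$ to the right-hand side. This is $1$ if $Y=S$ and $0$ otherwise.
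\end{proof}

Both algorithms begin by computing the numbers $c_B(X)$. Neither of the next two proofs depends on the other.

\begin{proof}[Proof of Lemma~\ref{lem:main}(a)]
If $|R|>2\ell$, there is no skeleton and we reject. Otherwise, add dummy elements to $R$ to form an ordered set $W$ of size $2\ell$. Each pairing $P$ of $W$ gives a skeleton $\B_P=(e\cap R)_{e\in P}$. Up to order, every skeleton arises in this way, since we can fill each $B_i$ up to size two with dummies.

Take a variable $x_e$ for each two-element set $e\subseteq W$. For $X\subseteq S$, let $\mathbf A_X$ be the skew-symmetric matrix with $\mathbf A_X[u,v]=x_e\,c_{e\cap R}(X)$ whenever $e=\{u,v\}$ and $u<v$. Expanding the Pfaffians and applying~\eqref{eq:ie}, we get
\[
F:=\sum_{X\subseteq S}(-1)^{|S\setminus X|}\Pf\mathbf A_X
=\sum_{P}\sgn(P)\,\ext(\B_P)\prod_{e\in P}x_e .
\]
Different pairings give different monomials. So by~\eqref{eq:char}, the polynomial $F$ is nonzero exactly when $G$ is $\ell$-colorable.

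Draw the $x_e$ independently and uniformly from $\{1,\dots,3\ell\}$, and accept if the value of $F$ is nonzero. Since $F$ has degree at most $\ell$, Proposition~\ref{prop:sz} bounds the error probability by $1/3$. The evaluation needs $2^p$ Pfaffians of $2\ell\times2\ell$ matrices with $O(n)$-bit entries, which takes $O^*(2^p)$ time by Proposition~\ref{prop:pf}.
\end{proof}

For part (b), compute a maximum matching $M$ of $H[R]$, so that $|M|=m$. Let $u_1,\dots,u_r$ be the vertices of $R$ that it leaves unmatched. Call a set $T\subseteq R$ \emph{tidy} if it is the union of an initial segment $\{u_1,\dots,u_i\}$ with $0\le i\le r$, some edges of $M$, and at most two further vertices. There are $O(n^32^m)$ tidy sets, including $\emptyset$ and $R$, and we can list them in $O^*(2^m)$ time. Call a skeleton \emph{tidy} if $B_1\cup\dots\cup B_j$ is tidy for every $j$.

\begin{claim}[Reordering]
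\label{claim:order}
Every skeleton $\B$ with $\ext(\B)>0$ can be reordered to be tidy.
\end{claim}

\begin{proof}
Each $B_i$ is a clique, so those of size two form a matching $M'$ of $H[R]$. The components of the graph $(R,M\cup M')$ are alternating paths, possibly with a single vertex, and alternating cycles. No component contains two of the vertices $u_i$. Indeed, they would be the ends of an augmenting path for $M$, and $M$ is maximum.

Order the components so that those containing $u_1,\dots,u_r$ come first, in this order. Turn each cycle into a path by deleting one of its $M$-edges. Now list the vertices of $R$ by walking along each path in turn, from one end to the other.

The vertices $u_i$ appear in order in this list. A prefix of the list consists of whole components and an initial part of one more. It can thus contain exactly one end of an $M$-edge in only two ways: the edge is the next one on the current path, or it was deleted from the current cycle. So every prefix is tidy. No edge of $M'$ was deleted, so each nonempty $B_i$ occupies consecutive positions. Sort these sets by position, and put the empty ones last.
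\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}(b)]
By~\eqref{eq:char} and Claim~\ref{claim:order}, the graph $G$ is $\ell$-colorable exactly when $\sum_{\B\text{ tidy}}\ext(\B)>0$. We compute this sum.

For $X\subseteq S$ and tidy $T$, let $w_0(X,T)$ be $1$ if $T=\emptyset$ and $0$ otherwise. For $j=1,\dots,\ell$, let
\[
w_j(X,T)=\sum_{\substack{B\subseteq T,\ |B|\le2\\ T\setminus B\text{ tidy}}}w_{j-1}(X,T\setminus B)\,c_B(X).
\]
Unrolling the recurrence gives $w_\ell(X,R)=\sum_{\B\text{ tidy}}\prod_{i}c_{B_i}(X)$. Hence, by~\eqref{eq:ie},
\[
\sum_{\B\text{ tidy}}\ext(\B)=\sum_{X\subseteq S}(-1)^{|S\setminus X|}\,w_\ell(X,R).
\]
There are $O^*(2^{p+m})$ values $w_j(X,T)$. Each is a sum of $O(n^2)$ terms and has $O(n^2)$ bits, so the total time is $O^*(2^{p+m})$.
\end{proof}

\section{Below Guarantee Parameterizations}
\label{sec:guarantees}

Both algorithms start with the same polynomial-time step. Greedily remove disjoint triangles from $H$ until none is left. If $t$ triangles are removed, their vertices form a modulator $S$ of size $3t$. Find a maximum matching of $H-S$, and say that it has $m$ edges and leaves $r$ vertices of $H-S$ unmatched. Then $n=3t+2m+r$, and the triangles, edges, and unmatched vertices cover $V$ with
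\[
g=t+m+r
\]
cliques. We accept if $g\le\ell$, so assume from now on that $g>\ell$.

\dualthm*

\begin{proof}
Here $n-k<g=n-2t-m$, so $2t+m<k$. Therefore $3t+m\le\frac32(2t+m)<3k/2$, and Lemma~\ref{lem:main}(b) decides the instance in $O^*(2^{3k/2})$ time.
\end{proof}

\strongthm*

\begin{proof}
The vertices left unmatched by a maximum matching are pairwise nonadjacent. In $H$ or $H-S$, they therefore form a clique of $G$. This gives $n-2\overline{\mu}\le\omega$ and $r\le\omega$, so
\[
2(\omega+\overline{\mu}-k)<2g=n+r-t\le2(\omega+\overline{\mu})-t.
\]
Thus $t<2k$ and $|S|<6k$, and Lemma~\ref{lem:main}(a) decides the instance in $O^*(2^{6k})$ time.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We derived the three algorithmic results of Akmal and Koana from the single formula~\eqref{eq:ie}, and obtained the one for \DualColor{} without randomness.

Can Theorem~\ref{thm:strong} be derandomized with the same running time? Lemma~\ref{lem:main}(b) does not settle this, because the proof of that theorem bounds $t$ but not $m$.

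We have also made no attempt to improve the exponents. Koana, Kumabe, and Nederlof~\cite{KKN} recently gave a subexponential algorithm for \SetCover{} with sets of bounded size, building on the announced refutations of the Exponential Time Hypothesis. Such tools may well lead to far faster algorithms for \DualColor{}. How far below $2^{3k/2}$ can one get with an argument as short as the one given here?

\end{document}
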